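\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\UCov}{\mathbf{UCov}}
\newcommand{\UFEt}{\mathbf{UF\acute{E}t}}
\newcommand{\oc}{\mathrm{oc}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\pidJ}[1]{\pi_1^{\mathrm{dJ},#1}}
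\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Ocal}{\mathcal{O}}

\title{Pro-étale local systems that are not admissible coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achinger, Lara, and Youcis compared three nested classes of infinite coverings of a rigid space: the maps that become disjoint unions of finite étale covers locally for the overconvergent, the admissible, or the étale topology. The first class is de~Jong's, and the third consists of the locally constant sheaves on Scholze's pro-étale site. We show that the second and third classes differ over every non-archimedean field of positive residue characteristic. Over an algebraically closed field of this kind, all three classes differ on every connected space with a nonconstant map to a reduced separated curve.

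To pass from one example to all such spaces, we prove an extension theorem. A covering of a small disc in a curve, if it is a union of finite covers along the boundary, is a summand of the restriction of a global covering that splits outside a slightly larger disc.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}

Let $X$ be a rigid space over a non-archimedean field $K$. Tate's uniformization and the Gross--Hopkins period map show that $X$ can have natural connected coverings of infinite degree. In order to include these in a Galois theory, de~Jong \cite{dJ} considered the maps that decompose into finite étale covers over the members of an overconvergent open cover of $X$. He asked whether one gets the same class from arbitrary admissible open covers.

Achinger, Lara, and Youcis \cite{ALY} studied this question as part of a comparison of three categories
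\begin{equation}\label{eq:chain}
  \Cov^{\oc}_X \subseteq \Cov^{\adm}_X \subseteq \Cov^{\et}_X ,
\end{equation}
in which the decomposition is required locally for the overconvergent, admissible, and étale topology, respectively. They proved that each of the three gives rise to a fundamental group. They also identified $\Cov^{\et}_X$ with the category of locally constant sheaves of sets on the pro-étale site of $X$. Finally, they showed that the first inclusion is strict for an annulus in characteristic $p$, and Gaulhiac \cite{Gau} obtained the analogous result in mixed characteristic.

This article concerns the second inclusion, whose status has, to our knowledge, not been decided. The question is whether a pro-étale local system of sets always breaks up into finite local systems on the members of an open cover. We show that it does not. We also identify the reason: admissible coverings fail to descend along finite étale maps.

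\subsection{Results about the three classes of coverings}

Throughout, the residue characteristic of $K$ is $p>0$. Our first result gives a counterexample over every such field.

\begin{theorem}[see \S\ref{subsec:folding}]\label{thm:disc}
Let $R>1$ be a radius with $|p|\,R^{1+1/p}<1$, and let $X$ be the closed disc of radius $R$ over $K$. There is a connected object $Y$ of $\Cov^{\et}_X$ that does not belong to $\Cov^{\adm}_X$. Moreover, $Y$ becomes an admissible covering over a finite étale Galois cover of $X$.
\end{theorem}

The same phenomenon occurs on many other spaces, including proper ones.

\begin{theorem}[see \S\ref{subsec:main}]\label{thm:main}
Assume that $K$ is algebraically closed. Let $X$ be a connected rigid space that admits a nonconstant morphism to a reduced separated curve. Then both inclusions in \eqref{eq:chain} are strict, and in each case this is witnessed by a connected covering. Consequently, neither of the homomorphisms
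\[
  \pidJ{\et}(X,\bar x)\longrightarrow \pidJ{\adm}(X,\bar x)\longrightarrow \pidJ{\oc}(X,\bar x)
\]
is an isomorphism of topological groups.
\end{theorem}

The hypothesis holds for every connected reduced separated curve, for example $\PP^1$. It also holds for every connected space with a nonconstant global function, for example a connected affinoid of positive dimension.

\begin{remark}
Theorem~\ref{thm:main} does not cover spaces such as $\PP^n$ for $n\geq 2$, and we make no claim about them. We also do not treat residue characteristic $0$, where the three categories are known to coincide in many cases \cite[Corollary 4.17]{ALYsp}.
\end{remark}

Finite étale descent accounts for the whole difference between $\Cov^{\adm}_X$ and $\Cov^{\et}_X$ (Proposition~\ref{prop:saturation}). Its failure has a consequence for the admissible fundamental group: the homomorphism induced by a connected finite étale cover need not be an open embedding. This already happens for base change along the unramified quadratic extension of $\QQ_p$ (Corollary~\ref{cor:not-open} and Example~\ref{ex:galois}).

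\subsection{Results about extending coverings}

The main input for Theorem~\ref{thm:main} is the following extension theorem. We call a covering \emph{split} if it is a disjoint union of copies of its base.

\begin{theorem}[see \S\ref{subsec:swindle}]\label{thm:extension}
Assume that $K$ is algebraically closed, and let $\tau\in\{\adm,\et\}$. Let $B$ be a separated curve and $U\subseteq B$ an open subspace identified with the open unit disc. Fix radii $r_0<r_1<r_2<1$, and let $V\subseteq U$ be either the disc $D(r_1)$ or the annulus $A(r_0,r_1)$. Let $Y\in\Cov^\tau_V$ be a covering whose restriction to each boundary circle of $V$ is a disjoint union of finite étale covers. Then there is a covering $\widehat Y\in\Cov^\tau_B$ such that:
\begin{enumerate}
  \item $Y$ is isomorphic to an open and closed subspace of $\widehat Y_V$.
  \item $\widehat Y$ is split over the complement of the closure of $D(r_2)$ in $B$.
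\end{enumerate}
\end{theorem}

In particular, every such curve carries nontrivial pro-étale local systems that are split outside an arbitrarily small disc.

\subsection{Related work}

The covering of an annulus in \S\ref{subsec:chain} is a version of the one in \cite[\S2.1]{ALY}, and the use of Kummer torsors in mixed characteristic follows Gaulhiac \cite{Gau}. We reprove what we need, since we require a statement about arbitrary neighborhoods of two points of rank two. The new step in \S\ref{sec:folding} is to identify these two points by a finite étale map. The map we use, $s\mapsto s+s^{-p}$, is Abhyankar's étale cover of the affine line \cite{Abh}.

In \S\ref{sec:extension} we add a high $p$-power to a function in order to make it finite without introducing ramification. This device is familiar from work of Kedlaya \cite{Ked}. The infinite gluing that follows it is an Eilenberg swindle. A recent preprint \cite{Ext} constructs finite étale covers of proper hyperbolic curves over $\overline{\QQ}_p$ with one trivial sheet over the exterior of prescribed discs. In Theorem~\ref{thm:extension} the degree is allowed to be infinite, all exterior sheets are trivial, and there is no condition on the genus. We do not use \cite{Ext}.

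\subsection{Linear overview}

In \S\ref{sec:prelim} we collect background on coverings, points of rank two, and approximation of finite étale covers. In \S\ref{sec:folding} we prove Theorem~\ref{thm:disc} and discuss finite étale descent. In \S\ref{sec:extension} we prove Theorem~\ref{thm:extension} and deduce Theorem~\ref{thm:main}.

\subsection{Conventions}

\begin{enumerate}
  \item The field $K$ is complete for a nontrivial non-archimedean absolute value and has residue characteristic $p>0$. We write $\Ocal_K$ for its valuation ring, $\varpi$ for a pseudouniformizer, and $C$ for a completed algebraic closure. If $K$ has characteristic $p$, then $|p|=0$.
  \item A \emph{rigid space} is an adic space locally of finite type over $K$, and a \emph{curve} is a rigid space of pure dimension one. We write $Y_V$ for the pullback of $Y\to X$ along $V\to X$.
  \item A \emph{radius} is a positive real number with a positive integral power in $|K^\times|$. For radii $r\le r'$ and a coordinate $t$, we put
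  \[
    D(r)=\{|t|\le r\},\qquad A(r,r')=\{r\le |t|\le r'\},\qquad S=A(1,1).
  \]
  The \emph{boundary circles} of $A(r,r')$ are $A(r,r)$ and $A(r',r')$. That of $D(r)$ is $A(r,r)$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We begin with the definitions and a topological test for a covering not to decompose (\S\ref{subsec:coverings}). We then describe the neighborhoods of the points at which we apply the test (\S\ref{subsec:ranktwo}), and record two consequences of a standard approximation theorem (\S\ref{subsec:approx}).

\subsection{Recollection on coverings}\label{subsec:coverings}

\begin{recollection}[{\cite[\S3.1]{ALY}}]
For a rigid space $X$, let $\UFEt_X$ be the category of disjoint unions of finite étale $X$-spaces. An étale morphism $Y\to X$ belongs to $\Cov^\tau_X$ if there is a $\tau$-cover $\{U_i\to X\}$ with $Y_{U_i}\in\UFEt_{U_i}$ for all $i$. For $\tau=\et$ we allow all étale covers, and for $\tau=\adm$ all open covers. For $\tau=\oc$ we allow covers by overconvergent opens; such opens are stable under specialization. We write $\UCov^\tau_X$ for the category of disjoint unions of objects of $\Cov^\tau_X$.

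Directly from the definition, each class $\Cov^\tau$ is stable under pullback, finite disjoint unions, products with finite étale spaces, and passage to open and closed subspaces. Rigid spaces are locally connected, so each class is also stable under passage to connected components. For $\tau\in\{\adm,\et\}$, membership in $\Cov^\tau_X$ can be tested on an open cover of $X$.
\end{recollection}

\begin{recollection}[{\cite[Theorems 2 and 3]{ALY}}]\label{rec:galois}
Let $X$ be connected, with geometric point $\bar x$. For each $\tau$, the fiber functor is an equivalence from $\UCov^\tau_X$ to the category of discrete sets with a continuous action of a topological group $\pidJ{\tau}(X,\bar x)$. The category $\Cov^{\et}_X$ is equivalent to the category of locally constant sheaves of sets on the pro-étale site of $X$.
\end{recollection}

\begin{definition}
Let $Y\to X$ be étale and $V\subseteq X$ open. We say that $Y$ is \emph{unbounded over $V$} if some connected subset of $Y_V$ contains infinitely many points of a single fiber.
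\end{definition}

\begin{observation}\label{obs:test}
A connected subset of a disjoint union lies in one summand, and finite morphisms have finite fibers. So if $Y$ is unbounded over $V$, then $Y_V\notin\UFEt_V$. Thus $Y\notin\Cov^{\adm}_X$ if $Y$ is unbounded over every open neighborhood of some point. Likewise, $Y\notin\Cov^{\oc}_X$ if $Y$ is unbounded over every specialization-stable open neighborhood of some point.
\end{observation}

\subsection{Points of rank two}\label{subsec:ranktwo}

\begin{notation}
Consider the affine line with coordinate $s$, and let $\eta\in S$ be the Gauss point. Adjoin to $|K^\times|$ an element $\gamma$ with $1<\gamma<r$ for all $r>1$ in $|K^\times|$. We write $x^+$ and $x^-$ for the specializations of $\eta$ defined by
\[
  \Big|\sum a_is^i\Big|_{x^\pm}=\max_i |a_i|\gamma^{\pm i}.
\]
The points $\eta$, $x^+$, $x^-$ over $K$ are the images of the corresponding points over $C$. The substitution $s\mapsto s^{-1}$ exchanges $x^+$ and $x^-$.
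\end{notation}

\begin{lemma}\label{lem:nbhd}
Assume that $K$ is algebraically closed, and let $R>1$ be a radius. For a radius $r\in(1,R]$ and a finite set $\Sigma\subseteq\Ocal_K$, put
\[
  V(r,\Sigma)=\{1\le |s|\le r \text{ and } |s-a|\ge 1\text{ for all }a\in\Sigma\}.
\]
\begin{enumerate}
  \item The point $x^+$ is the only point with $1<|s|\le r$ for all radii $r>1$.
  \item Each $V(r,\Sigma)$ is connected. It contains $\eta$ and the annuli $A(r',r)$ with $1<r'\le r$.
  \item Every open neighborhood of $x^+$ in $A(1,R)$ contains some $V(r,\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of the affine line is determined by its valuation on linear polynomials. At a point as in (1), we have $|s-a|=|s|$ for $|a|\le 1$, and $|s-a|=|a|$ for $|a|>1$. This proves (1). The space $V(r,\Sigma)$ is the affinoid obtained from $\PP^1$ by removing finitely many disjoint open discs, so it is connected. The other claims in (2) are clear.

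Now let $y$ lie in all of the $V(r,\Sigma)$. If $|s(y)|>1$, then $y=x^+$ by (1). Otherwise $|(s-a)(y)|=1$ for all $a\in\Ocal_K$, and $y=\eta$. An open neighborhood $V$ of $x^+$ contains both of these points. Hence the sets $V(r,\Sigma)\smallsetminus V$ form a cofiltered family with empty intersection. They are closed in the constructible topology of $A(1,R)$, which is compact. So one of them is empty.
\end{proof}

\subsection{Recollection on approximation}\label{subsec:approx}

In this subsection, $K$ is algebraically closed.

\begin{recollection}[{\cite[Lemma 7.5(i)]{Sch}}]\label{rec:approx}
Let $(R_i)$ be a filtered system of $\varpi$-adically complete flat $\Ocal_K$-algebras, and let $R$ be the $\varpi$-adic completion of its colimit. Then the category of finite étale $R[1/\varpi]$-algebras is the $2$-colimit of the categories of finite étale $R_i[1/\varpi]$-algebras.
\end{recollection}

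\begin{lemma}\label{lem:approx}
\hfill
\begin{enumerate}
  \item Every finite étale cover of $S$ extends to a finite étale cover of $A(\delta,1)$ for some radius $\delta<1$.
  \item Let $W$ be a finite étale cover of $A=A(\delta,1)$. There is a radius $\varepsilon<1$ such that $\varphi^*W\cong\psi^*W$ for all morphisms $\varphi,\psi\colon Y\to A$ that satisfy $|\varphi/\psi-1|\le\varepsilon$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Recollection~\ref{rec:approx} to the rings of power-bounded functions on $A(\delta,1)$ as $\delta\to1$. A function of norm $<1$ on $S$ that is defined on one of these annuli is power-bounded on a smaller one. So the $\varpi$-adic topology on the colimit is the topology of the supremum norm on $S$. Laurent polynomials are dense in $\Ocal(S)$, whence $R[1/\varpi]=\Ocal(S)$.

For (2), use the rings of power-bounded functions on $A\times\{|u-1|\le\varepsilon\}$ as $\varepsilon\to0$. Setting $u=1$ maps their colimit onto the ring of power-bounded functions on $A$, with $\varpi$-divisible kernel. Hence $R[1/\varpi]=\Ocal(A)$. The pullbacks of $W$ along $(s,u)\mapsto s$ and $(s,u)\mapsto su$ agree on $u=1$. They are therefore isomorphic for small $\varepsilon$. Now pull back along $(\psi,\varphi/\psi)$.
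\end{proof}

\section{The failure of finite étale descent}\label{sec:folding}

In this section the field $K$ is arbitrary. In \S\ref{subsec:chain} we glue infinitely many torsors into a chain over an annulus. Half of the links in the chain are visible near $x^+$ and the other half near $x^-$, so an open cover can separate the two halves. In \S\ref{subsec:folding} we map $x^+$ and $x^-$ to the same point, after which only an étale cover can separate them. In \S\ref{subsec:saturation} we show that finite étale covers always suffice for this purpose.

\subsection{A chain of torsors over an annulus}\label{subsec:chain}

We need torsors on arbitrarily large discs that stop being split at a fixed radius.

\begin{lemma}\label{lem:torsor}
There is a real number $\rho>1$, depending only on $K$, with the following property. For every radius $R>1$ there are a finite étale $K$-group $\Gamma$ and a $\Gamma$-torsor $E\to D(R)$ such that:
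\begin{enumerate}
  \item $\Gamma(C)$ is a nontrivial cyclic $p$-group.
  \item $E$ has a section over $D(1)$.
  \item Let $e\ge1$ be an integer, and let $r'$ and $r$ be radii with $(r')^e<\rho<r^e\le R$. Then the pullback of $E$ to $A(r',r)_C$ along $s\mapsto s^e$ has no section.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the coordinate on $D(R)$. If $K$ has characteristic $p$, take $\Gamma=\ZZ/p$ and
\[
  E\colon\ z^p-z=\varpi w,\qquad \sigma(w)=-\sum_{k\ge0}(\varpi w)^{p^k}.
\]
The series $\sigma$ solves the equation and has radius of convergence $\rho=|\varpi|^{-1}$.

If $K$ has characteristic $0$, choose $h\ge1$ with $|p|^{h+2}R<1$. Take $\Gamma=\mu_{p^h}$ and
\[
  E\colon\ z^{p^h}=1+p^{h+2}w,\qquad \sigma(w)=\sum_{k\ge0}\binom{p^{-h}}{k}p^{(h+2)k}w^k .
\]
The $k$-th coefficient of $\sigma$ has absolute value $|p|^{2k}/|k!|$. So the radius of convergence is $\rho=|p|^{1/(p-1)-2}$, which exceeds $1$ and does not depend on $h$.

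In both cases (1) and (2) hold. Suppose that a function $z$ on $A(r',r)_C$ defines a section as in (3). On the connected circle $|s|=r'$, it agrees with a $\Gamma(C)$-translate of $\sigma(s^e)$. The Laurent expansion of $z$ is determined by its restriction to that circle. Thus $\sigma(s^e)$ converges for $|s|=r$, contradicting $r^e>\rho$.
\end{proof}

\begin{construction}\label{con:chain}
Fix radii $R_-<1<R_+$ and put
\[
  A=A(R_-,R_+),\qquad A^+=A(1,R_+),\qquad A^-=A(R_-,1).
\]
Then $A=A^+\cup A^-$ is an open cover, and $A^+\cap A^-=S$. Let $R_0=\max(R_+,R_-^{-1})$. For $n\in\ZZ$, put $e_n=|n|+1$, and let $(\Gamma_n,E_n)$ be given by Lemma~\ref{lem:torsor} for the radius $R_0^{e_n}$. Let $T_n^\pm\to A^\pm$ be the pullback of $E_n$ along $s\mapsto s^{\pm e_n}$.

Fix a section of each $E_n$ over $D(1)$. It identifies the restrictions of $T_n^+$ and $T_n^-$ to $S$ with $\Gamma_n\times S$. So the two spaces $T^\pm=\coprod_nT_n^\pm$ both restrict to $I\times S$, where $I=\coprod_n\Gamma_n$.

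Write $1_n$ for the identity point of $\Gamma_n$. Let $\theta$ be the automorphism of the étale $K$-space $I$ that sends $1_n$ to $1_{n+1}$ for all $n$ and is the identity away from these points. Glue $T^-$ to $T^+$ along
\[
  \theta\times\mathrm{id}\colon\ T^-_S=I\times S\longrightarrow I\times S=T^+_S .
\]
The result is an object $T$ of $\Cov^{\adm}_A$. We denote by $y_n\in T$ the point $(1_n,\eta)$ of $T^+_S$. The $y_n$ are pairwise distinct and lie over $\eta$.
\end{construction}

\begin{proposition}\label{prop:chain}
Let $V\subseteq A$ be an open subset containing $x^+$ and $x^-$. Then the points $y_n$ with $n\gg0$ lie in a single connected component of $T_V$.
\end{proposition}

\begin{proof}
Images of connected sets are connected, so we may base change to $C$. Apply Lemma~\ref{lem:nbhd} to the coordinate $s$ on $A^+$ and to the coordinate $s^{-1}$ on $A^-$. We obtain a radius $r>1$ and connected opens $V^\pm\subseteq V\cap A^\pm$ containing $\eta$, such that $V^\pm$ contains $\{r'\le|s^{\pm1}|\le r\}$ for all radii $r'\in(1,r]$.

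Let $n$ be so large that $r^{e_n}>\rho$. Choose a radius $r'>1$ with $(r')^{e_n}<\rho$. By Lemma~\ref{lem:torsor}(3), the torsor $T_n^\pm$ has no section over $V^\pm$. Hence each connected component of its restriction to $V^\pm$ has a nontrivial stabilizer in the cyclic $p$-group $\Gamma_n(C)$. Fix an element $g_n\in\Gamma_n(C)$ of order $p$. It lies in all of these stabilizers.

We label the points of $T$ over $\eta$ using $T^+_S=I\times S$. The torsor $T_n^+$ then connects $(1_n,\eta)$ to $(g_n,\eta)$ over $V^+$. The torsor $T_n^-$ connects
\[
  (\theta(g_n),\eta)=(g_n,\eta)\qquad\text{to}\qquad(\theta(1_n),\eta)=(1_{n+1},\eta)
\]
over $V^-$. Therefore $y_n$ and $y_{n+1}$ lie in the same connected component of $T_V$.
\end{proof}

\begin{notation}
Taking $V=A$, we see that there is a connected component of $T$ that contains $y_n$ for all $n\gg0$. We call it $T_0$. By Proposition~\ref{prop:chain}, $T_0$ is unbounded over every open subset containing $x^+$ and $x^-$.
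\end{notation}

Since $x^+$ and $x^-$ are specializations of $\eta$, we recover the theorem of Achinger--Lara--Youcis and Gaulhiac.

\begin{corollary}[\cite{ALY,Gau}]\label{cor:oc}
The covering $T_0\to A$ is unbounded over every specialization-stable open neighborhood of $\eta$. It lies in $\Cov^{\adm}_A$ and not in $\Cov^{\oc}_A$. \qed
\end{corollary}

\subsection{Folding the annulus}\label{subsec:folding}

\begin{proposition}\label{prop:fold}
Let $X$ be connected, and let $\pi\colon A\to X$ be a finite étale morphism with $\pi(x^+)=\pi(x^-)$. Write $x$ for this point and $Y\to X$ for the composite $T_0\to A\to X$. Then:
\begin{enumerate}
  \item There is a finite étale Galois cover $X'\to X$ with $Y_{X'}\in\Cov^{\adm}_{X'}$. In particular, $Y\in\Cov^{\et}_X$.
  \item $Y$ is unbounded over every open neighborhood of $x$. In particular, $Y\notin\Cov^{\adm}_X$.
\end{enumerate}
\end{proposition}

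\begin{proof}
Let $X'\to X$ be a Galois closure of $\pi$. Then $A\times_XX'$ is a disjoint union of copies of $X'$, one for each of the finitely many $X$-morphisms $j\colon X'\to A$. Hence $Y_{X'}=\coprod_j j^*T_0$, which proves (1).

If $V$ is an open neighborhood of $x$, then $\pi^{-1}(V)$ contains $x^+$ and $x^-$. So the points $y_n$ with $n\gg0$ lie in one connected component of $Y_V$. They all map to $\pi(\eta)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Consider the finite morphism $\pi\colon\PP^1\to\PP^1$ given by
\[
  t=s+s^{-p}.
\]
We have $|t|=|s|$ where $|s|>1$, we have $|t|=|s|^{-p}$ where $|s|<1$, and $|t|\le1$ on $S$. Thus the preimage of $X=D(R)$ is the annulus $A=A(R^{-1/p},R)$. On this annulus,
\[
  |ps^{-p-1}|\le |p|\,R^{1+1/p}<1 .
\]
So the derivative $1-ps^{-p-1}$ is a unit, and $\pi\colon A\to X$ is finite étale.

The value of $|t|$ is $\gamma$ at $x^+$ and $\gamma^p$ at $x^-$. Both values exceed $1$ and are less than every radius $r>1$. Applying Lemma~\ref{lem:nbhd}(1) over $C$ to the coordinate $t$, we find that $\pi(x^+)=\pi(x^-)$. Now apply Proposition~\ref{prop:fold}.
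\end{proof}

\begin{observation}\label{obs:boundary}
The preimage of the boundary circle of $D(R)$ is the union of the two boundary circles of $A$. Each of these lies in $A^+$ or $A^-$. Hence both $T_0\to A$ and $T_0\to D(R)$ restrict to disjoint unions of finite étale covers on all boundary circles.
\end{observation}

We now translate the failure of descent into a statement about fundamental groups.

\begin{corollary}\label{cor:not-open}
In the situation of Proposition~\ref{prop:fold}, let $\bar a$ be a geometric point of $A$. The homomorphism
\[
  \pidJ{\adm}(A,\bar a)\longrightarrow\pidJ{\adm}(X,\pi(\bar a))
\]
is not a topological isomorphism onto an open subgroup.
\end{corollary}

\begin{proof}
Suppose that it identifies the source with an open subgroup $H$ of the target $G$. The covering $T_0\to A$ corresponds to a transitive $H$-set $M$, and $M$ is an $H$-orbit in the continuous $G$-set $G\times^HM$. So there is a connected $Z\in\Cov^{\adm}_X$ such that $T_0$ is a connected component of $Z\times_XA$. As $A$ is finite étale over $X$, the space $Z\times_XA$ lies in $\Cov^{\adm}_X$. Then so does $T_0$, contrary to Proposition~\ref{prop:fold}(2).
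\end{proof}

\begin{example}[Galois descent]\label{ex:galois}
Let $K'=K(\alpha)$ be a quadratic extension, where $\alpha$ is a root of a monic polynomial $f\in\Ocal_K[t]$ whose reduction is irreducible and separable. Let $\alpha'$ be the other root. For a radius $\delta<1$, let $X\subseteq\PP^1_K$ be the affinoid defined by $|f(t)|\ge\delta$, including the point $\infty$.

Since $|\alpha-\alpha'|=1$, the coordinate $s=(t-\alpha)/(t-\alpha')$ identifies $X_{K'}$ with $A(\delta,\delta^{-1})$. The Galois involution sends $s$ to $s^{-1}$ and preserves the absolute value of $K'$, so it exchanges $x^+$ and $x^-$. Thus Proposition~\ref{prop:fold} and Corollary~\ref{cor:not-open} apply to $X_{K'}\to X$, with Construction~\ref{con:chain} carried out over $K'$. We obtain a covering of $X$ that is not admissible, although its base change to $K'$ is.
\end{example}

\subsection{Finite étale descent is the only obstruction}\label{subsec:saturation}

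\begin{proposition}\label{prop:saturation}
An étale morphism $Y\to X$ lies in $\Cov^{\et}_X$ if and only if every point of $X$ has an open neighborhood $V$ with a finite étale surjection $V'\to V$ such that $Y_{V'}\in\Cov^{\adm}_{V'}$.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. Conversely, let $x\in X$. Choose an étale map $U\to X$ with $Y_U\in\UFEt_U$ and a point $u\in U$ over $x$. Locally on source and target, an étale map is an open immersion followed by a finite étale map \cite[Lemma 2.2.8]{Hub}. So we may assume that $U$ is open in a connected finite étale cover $V_1$ of a connected open neighborhood $V_0$ of $x$.

Let $V_2\to V_0$ be a Galois closure of $V_1\to V_0$, with group $\Delta$, and let $U_2\subseteq V_2$ be the preimage of $U$. Over each translate $gU_2$ with $g\in\Delta$, the space $Y$ is a disjoint union of finite étale covers. Hence $Y$ is an admissible covering over $V'=\bigcup_g gU_2$. Since $V'$ is open and $\Delta$-stable, it is the full preimage of an open subset $V\subseteq V_0$, and $V$ contains $x$.
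\end{proof}

\section{Extending coverings from a small disc}\label{sec:extension}

In this section $K$ is algebraically closed. In \S\ref{subsec:circle} we extend a finite cover of a circle across a disc, at the cost of adding sheets. In \S\ref{subsec:swindle} we absorb the added sheets by an infinite gluing, which proves Theorem~\ref{thm:extension}. In \S\ref{subsec:main} we apply this to the examples of \S\ref{sec:folding}.

\subsection{From a circle to a disc}\label{subsec:circle}

The next proposition will be applied to infinitely many covers at once. For this it matters that the radius $r$ can be prescribed independently of the cover.

\begin{proposition}\label{prop:circle}
Let $W\to S$ be finite étale, and let $r<1$ be a radius. There is a finite étale cover $Z\to D(1)$ that is split over $D(r)$, such that $W$ is isomorphic over $S$ to an open and closed subspace of $Z_S$.
\end{proposition}

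\begin{proof}
By Lemma~\ref{lem:approx}(1), we can choose $c\in K$ with $r<\delta=|c|<1$ such that $W$ extends to a finite étale cover $W'$ of $A=A(\delta,1)$. Let $\varepsilon<1$ be given by Lemma~\ref{lem:approx}(2) for $W'$. Choose an integer $m\geq 1$ prime to $p$, and then a power $q\ge p$ of $p$, such that
\[
  \delta^m\le\varepsilon,\qquad (r/\delta)^m\le\varepsilon,\qquad |q|<\delta^m .
\]

\emph{Step 1: The cover.} The function
\[
  G(s)=s^m+(c/s)^{mq}
\]
defines a finite morphism $\PP^1\to\PP^1$ of degree $m(q+1)$. We have $|G|\le1$ on $A$ and $|G|>1$ elsewhere, so $G^{-1}(D(1))=A$. The derivative is
\[
  G'(s)=ms^{m-1}\big(1-qc^{mq}s^{-m(q+1)}\big).
\]
On $A$ we have $|qc^{mq}s^{-m(q+1)}|\le|q|\delta^{-m}<1$. Hence $G\colon A\to D(1)$ is finite étale. So is its base change
\[
  Z_0=\{(s,t)\in A\times D(1): G(s)=t^m\}\longrightarrow D(1),\qquad (s,t)\longmapsto t .
\]
Let $Z$ be the pullback of $W'$ along the other projection $Z_0\to A$. Then $Z\to D(1)$ is finite étale.

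\emph{Step 2: The restriction to $S$.} Since $m$ is prime to $p$, the binomial series with exponent $1/m$ has integral coefficients. We use it to define
\[
  \beta(s)=s\,\big(1+c^{mq}s^{-m(q+1)}\big)^{1/m}\in\Ocal(S).
\]
Then $\beta^m=G$ and $|\beta(s)/s-1|\le\delta^{mq}\le\varepsilon<1$. Thus $\beta$ is an automorphism of $S$, and $|\beta^{-1}(t)/t-1|\le\varepsilon$ as well.

The map $t\mapsto(\beta^{-1}(t),t)$ is a section of $Z_0$ over $S$, so its image is open and closed in $(Z_0)_S$. The part of $Z_S$ lying over this image is $(\beta^{-1})^*W$. By the choice of $\varepsilon$, it is isomorphic to $W$.

\emph{Step 3: The restriction to $D(r)$.} The zeros of $G$ are the solutions of $s^{m(q+1)}=-c^{mq}$. There are $m(q+1)$ of them, since this number is prime to $p$. Each zero $s_0$ satisfies $|s_0|=\delta^{q/(q+1)}\in(\delta,1)$, and
\[
  G(s_0u)=s_0^mH(u),\qquad\text{where } H(u)=u^m-u^{-mq}.
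\]
As a power series in $u-1$, the function $H$ has integer coefficients, no constant term, and linear coefficient $m(q+1)\in\Ocal_K^\times$. It therefore induces an isomorphism from $\{|u-1|\le\varepsilon\}$ to $D(\varepsilon)$. On $D(r)$ we have $|(t/s_0)^m|\le(r/\delta)^m\le\varepsilon$. Consequently, the formula
\[
  \varphi_{s_0}(t)=s_0\,H^{-1}\big((t/s_0)^m\big)
\]
defines a morphism $D(r)\to A$ with $G(\varphi_{s_0}(t))=t^m$ and $|\varphi_{s_0}/s_0-1|\le\varepsilon$.

We have produced $m(q+1)$ sections of $Z_0$ over the connected space $D(r)$, and they differ at $t=0$. So they split $Z_0$ over $D(r)$, and
\[
  Z_{D(r)}=\coprod_{s_0}\varphi_{s_0}^*W'.
\]
By the choice of $\varepsilon$, each summand is isomorphic to the pullback of $W'$ along a constant map. It is therefore split.
\end{proof}

\subsection{The extension theorem}\label{subsec:swindle}

\begin{lemma}\label{lem:swindle}
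Write $\PP^1=D^-\cup D^+$, where $D^-=\{|t|\le1\}$ and $D^+=\{|t|\ge1\}$. Let $W\in\UFEt_S$, and let $R>1$ be a radius. There are $Z^\pm\in\UFEt_{D^\pm}$ such that $Z^+$ is split over $\{|t|\ge R\}$ and
\[
  Z^+_S\cong W\sqcup Z^-_S .
\]
\end{lemma}

\begin{proof}
Proposition~\ref{prop:circle} applies to $D^-$ with the coordinate $t$, and to $D^+$ with the coordinate $t^{-1}$. We use it with $r=R^{-1}$, one finite summand at a time.

Starting from $W_0=W$, we obtain inductively objects $W_i\in\UFEt_S$ and $Z_i$ for $i\ge1$, with
\[
  (Z_i)_S\cong W_{i-1}\sqcup W_i .
\]
Here, for odd $i$ we have $Z_i\in\UFEt_{D^+}$, split over $\{|t|\ge R\}$. For even $i$ we have $Z_i\in\UFEt_{D^-}$. Put $Z^+=\coprod_{i\text{ odd}}Z_i$ and $Z^-=\coprod_{i\text{ even}}Z_i$. Then $Z^+_S\cong\coprod_{i\ge0}W_i$ and $Z^-_S\cong\coprod_{i\ge1}W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
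Every radius lies in $|K^\times|$. So, after scaling or inverting the coordinate, Lemma~\ref{lem:swindle} applies to any circle $|t|=r$, with either of the two adjacent discs in the role of $D^+$.

We first reduce to the case of a disc. Suppose that $V=A(r_0,r_1)$. Apply the lemma to the restriction of $Y$ to $|t|=r_0$, with $D^+=D(r_0)$ and $D^-=\{|t|\ge r_0\}$. Glue $Z^+$ to $Y\sqcup Z^-_V$ along this circle. The result is an object of $\Cov^\tau_{D(r_1)}$ whose restriction to $V$ contains $Y$ as an open and closed subspace. Its restriction to $|t|=r_1$ is a disjoint union of finite étale covers. We may therefore assume that $V=D(r_1)$.

Now apply the lemma to the restriction of $Y$ to $|t|=r_1$, with $D^-=V$ and $D^+=\{|t|\ge r_1\}$. We arrange that $Z^+$ is split over $\{|t|\ge r_2\}$. Gluing $Z^+$ to $Y\sqcup Z^-$ gives an object of $\Cov^\tau_{\PP^1}$. Let $Y'$ be its restriction to the open unit disc $U$.

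Let $F$ be the closure of $D(r_2)$ in $B$. Since $D(r_2)$ is a quasi-compact open of the quasi-separated space $B$, the set $F$ consists of the specializations of points of $D(r_2)$. The open disc $U$ is partially proper over $K$ and $B$ is separated. Hence $U\to B$ is partially proper, and $U$ is stable under specialization in $B$ \cite[\S1.3]{Hub}. It follows that $F\subseteq U$, so that $U$ and $B\smallsetminus F$ form an open cover of $B$.

Their intersection $U\smallsetminus F$ lies in $\{|t|\ge r_2\}$. So the restriction of $Y'$ to it has the form $J\times(U\smallsetminus F)$ for a set $J$. Gluing $Y'$ to $J\times(B\smallsetminus F)$ produces the required covering $\widehat Y$.
\end{proof}

\subsection{Spaces that map to a curve}\label{subsec:main}

To transfer our examples from a curve to a space lying over it, we need local sections up to a power of Frobenius.

\begin{lemma}\label{lem:section}
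Let $f\colon X\to B$ be a nonconstant morphism from a connected rigid space to a reduced curve. There are an open subspace $U\subseteq B$ isomorphic to the open unit disc, and a morphism $g\colon U'\to X$ from the open unit disc, such that $f\circ g$ is the map
\[
  U'\longrightarrow U,\qquad u\longmapsto u^q .
\]
Here $q=1$ if $K$ has characteristic $0$, and $q=p^e$ for some $e\ge0$ otherwise.
\end{lemma}

\begin{proof}
We use irreducible components in the sense of \cite{Con}. They form a locally finite family and $X$ is connected. So $f$ is nonconstant on some irreducible component $X_1$, which we give its reduced structure. The fibers of $X_1\to B$ over $K$-points are proper Zariski closed subsets, hence nowhere dense. Thus $f$ is nonconstant on every nonempty open subset of $X_1$.

The smooth locus of $X_1$ is nonempty, and the singular points of $B$ form a locally finite set of $K$-points. Hence some smooth $K$-point of $X_1$ maps to a smooth point of $B$. Near these points, $f$ is a nonconstant map from a polydisc to a disc. Restricting to a suitable line, we obtain a nonconstant convergent power series $h(u)$.

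Write $h(u)=h_1(u^q)$ with $h_1'\ne0$ and $q$ as in the statement. Choose a $K$-point $u_0$ with $h_1'(u_0^q)\ne0$. Then $h_1$ maps a small open disc around $u_0^q$ isomorphically onto an open subspace $U\subseteq B$. Since $u^q-u_0^q=(u-u_0)^q$, translating and scaling the coordinates gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\colon X\to B$ be the given morphism, and choose $U$ and $g\colon U'\to X$ as in Lemma~\ref{lem:section}. We treat the two inclusions together, using the following data.
\begin{enumerate}
  \item[(a)] For $(\tau',\tau)=(\adm,\et)$, let $Y\to V$ be the covering $T_0\to D(R)$ from the proof of Theorem~\ref{thm:disc}.
  \item[(b)] For $(\tau',\tau)=(\oc,\adm)$, let $Y\to V$ be the covering $T_0\to A$ of Corollary~\ref{cor:oc}.
\end{enumerate}
After scaling the coordinate, we regard $V$ as a closed disc or annulus in $U$. By Observation~\ref{obs:boundary}, Theorem~\ref{thm:extension} applies. It yields $\widehat Y\in\Cov^\tau_B$ such that $Y$ is open and closed in $\widehat Y_V$.

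Let $V'\subseteq U'$ be the preimage of $V$, and put $Y'=Y\times_VV'$. The maps $V'\to V$ and $Y'\to Y$ are base changes of $u\mapsto u^q$. They are finite, radicial, and surjective, hence homeomorphisms. It follows that $Y'$ is connected. It also follows that $Y'$ inherits the unboundedness property of $Y$ given by Proposition~\ref{prop:fold}(2) in case (a), and by Corollary~\ref{cor:oc} in case (b). By Observation~\ref{obs:test}, we have $Y'\notin\Cov^{\tau'}_{V'}$.

The connected space $Y'$ maps into a single connected component $\widetilde Y$ of $f^*\widehat Y$, and $\widetilde Y\in\Cov^\tau_X$. By construction, $Y'$ is open and closed in the pullback of $\widetilde Y$ along $g\colon V'\to X$. The class $\Cov^{\tau'}$ is stable under pullback and under passage to open and closed subspaces. Therefore $\widetilde Y\notin\Cov^{\tau'}_X$.

Since $\widetilde Y$ is connected, it does not lie in $\UCov^{\tau'}_X$ either. Under the equivalences of Recollection~\ref{rec:galois}, the inclusion $\UCov^{\tau'}_X\subseteq\UCov^\tau_X$ is restriction along $\pidJ{\tau}(X,\bar x)\to\pidJ{\tau'}(X,\bar x)$. This functor is not essentially surjective, so the homomorphism is not an isomorphism of topological groups.
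\end{proof}

\end{document}
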